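\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Periodic operators with fractal potentials]{Absolute Continuity of the Spectrum for Periodic Schr\"odinger Operators with Fractal Measure Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $-\Delta+\mu$ has purely absolutely continuous spectrum on $\R^n$, $n\geq3$, whenever $\mu$ is a periodic signed measure of dimension $\alpha>n-1-\frac1{n-2}$. No assumption is made on the size of $\mu$ or the geometry of its support, and magnetic potentials and unbounded densities are allowed. The result applies in particular to $\delta$-interactions on arbitrary periodic Lipschitz hypersurfaces. The central estimate is an $L^2(|\mu|)$ bound at large complex quasimomentum.
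\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a periodic Schr\"odinger operator
\begin{equation}\label{eq:H}
H=(D-A)^2+V,\qquad D=-i\nabla,
\end{equation}
on $L^2(\R^n)$ is a union of bands. It is purely absolutely continuous unless one of the band functions degenerates to a constant, which produces an eigenvalue of infinite multiplicity. Thomas~\cite{Th} excluded this for $A=0$ and $V\in L^2_{loc}(\R^3)$ by continuing the quasimomentum into the complex domain. Much of the later work, surveyed in~\cite{Ku}, concerns the least regularity for which the conclusion survives. Shen treated potentials in $L^{n/2}_{loc}$~\cite{Sh1}, in the three-dimensional Kato class~\cite{Sh2}, and in Morrey classes~\cite{Sh3}. Smooth magnetic potentials were included by Sobolev~\cite{So}, and rougher ones by Danilov~\cite{Da}. Here we take up the problem for potentials that are singular with respect to Lebesgue measure.

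The standard example of such a potential is $\sigma\delta_\Sigma$, where $\Sigma$ is a periodic system of hypersurfaces and $\sigma$ is a function on $\Sigma$. In the plane, absolute continuity is known for systems of curves~\cite{BSS} and for much more general measures~\cite{Sht}. For $n\geq3$ the results are more restrictive. Suslina and Shterenberg~\cite{SS} considered piecewise smooth surfaces that are everywhere transversal to some fixed direction. Kachkovskiy treated smooth surfaces of nonzero curvature~\cite{Ka1} and, for operators on rectangular cylinders, sufficiently smooth surfaces with $\sigma\in L^p$, $p>n-1$~\cite{Ka2}. Danilov~\cite[Remark~4]{Da} allows measures whose projection along a lattice vector has a bounded density. To our knowledge, every earlier theorem for singular measures in dimensions $n\geq3$ requires smoothness or a preferred direction. This leaves open the case of a general Lipschitz surface, even with constant $\sigma$, and the case of measures carried by sets of dimension below $n-1$. We show that a bound on the mass of small balls is sufficient.

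Fix a lattice $\Lambda\subset\R^n$ of full rank and let $\T=\R^n/\Lambda$. Periodicity always refers to $\Lambda$, and $L^q$ norms of periodic functions are taken over $\T$. We call a nonnegative Borel measure $\nu$ {\em $\alpha$-dimensional} if
\begin{equation}\label{eq:dimension}
\nu(B(x,r))\leq C_\nu r^\alpha\quad\text{for all $x$ and all $0<r\leq1$}.
\end{equation}
All operators are defined by their quadratic forms on $H^1$, as described in Section~\ref{sec:selfadjoint}.

\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $\mu$ be a real periodic signed measure on $\R^n$ such that $|\mu|$ is $\alpha$-dimensional for some
\[
\alpha>n-1-\frac1{n-2}.
\]
Then the spectrum of $-\Delta+\mu$ is purely absolutely continuous.
\end{theorem}

This is a special case of a result that permits unbounded densities. Set
\begin{equation}\label{eq:kappa}
\kappa(\alpha,p)=\frac{n-2}{n-1}\Big(n-\alpha+\frac{\alpha-1}{2p}\Big).
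\end{equation}
We say that $\mu$ is {\em admissible} if it is a finite sum of measures $\sigma\nu$, with $\nu\geq0$ periodic and $\sigma\in L^p(\nu)$ real and periodic, each of one of the following types.
\begin{itemize}
\item[(a)] $\nu$ is $\alpha$-dimensional, where
\[
n-2<\alpha\leq n,\qquad \frac{\alpha}{\alpha-n+2}\leq p\leq\infty,\qquad\kappa(\alpha,p)<1.
\]
\item[(b)] $\nu$ is surface measure on a compact $C^\infty$ hypersurface of $\T$, possibly with boundary, and $\alpha=p=n-1$.
\end{itemize}

\begin{theorem}\label{thm:general}
Let $n\geq3$ and let $\mu$ be admissible. Let $A:\R^n\to\R^n$ be continuous and periodic, and suppose that either $A\in H^s_{loc}$ for some $s>\frac{n-2}2$, or the Fourier series of $A$ converges absolutely. Then the spectrum of $(D-A)^2+\mu$ is purely absolutely continuous.
\end{theorem}

The choice $\alpha=n$, $p=\frac n2$ recovers the $L^{n/2}$ theorems of Shen and Danilov. The choice $\alpha=n-1$ gives the following.

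\begin{corollary}\label{cor:Lipschitz}
Let $\Sigma\subset\R^n$, $n\geq3$, be a periodic, locally finite union of compact pieces of Lipschitz graphs. Let $\sigma\in L^p(\Sigma/\Lambda)$ be real, with $p\geq n-1$ and $p>\frac12(n-2)^2$. Then $(D-A)^2+\sigma\delta_\Sigma$ has purely absolutely continuous spectrum for every $A$ as in Theorem~\ref{thm:general}.
\end{corollary}

For $p<n-1$ the quadratic form need not be bounded below, as one sees by taking $\sigma=-|x|^{-a}$ with $1<a<\frac{n-1}p$. The integrability condition is therefore optimal for Lipschitz surfaces when $n=3,4$, and by (b) for smooth surfaces in all dimensions. The condition $\alpha>1$ in three dimensions is optimal as well, since a one-dimensional measure may charge a line, where $H^1$ functions have no trace. For $n\geq4$ we do not settle the range $n-2<\alpha\leq n-1-\frac1{n-2}$, and for $n\geq5$ we do not claim that the exponent in Corollary~\ref{cor:Lipschitz} is sharp.

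We use Thomas's method. Let $\Lambda^*=\{b: b\cdot\Lambda\subset2\pi\Z\}$, and let $\hat u(b)$, $b\in\Lambda^*$, be the coefficients of $u$ in the orthonormal basis $|\T|^{-1/2}e^{ib\cdot x}$. Fix $\gamma\in\Lambda\setminus\{0\}$, put $e=\gamma/|\gamma|$, and let
\[
K_\gamma=\{k\in\R^n:k\cdot\gamma\in\pi+2\pi\Z\}.
\]
At quasimomentum $k+i\tau e$ the free operator has symbol $(b+k+i\tau e)^2$, where $\zeta^2=\zeta\cdot\zeta$. As in~\cite{Da}, we work with the associated norm
\begin{equation}\label{eq:norm}
\|u\|_{k,\tau}^2=\sum_{b\in\Lambda^*}\big|(b+k+i\tau e)^2\big|\,|\hat u(b)|^2.
\end{equation}
Theorem~\ref{thm:general} follows from the fact that an admissible potential is negligible in this norm when $\tau$ is large.

\begin{theorem}\label{thm:estimate}
Let $\mu$ be admissible and let $\gamma\in\Lambda\setminus\{0\}$. There is a function $\omega$ with $\omega(\tau)\to0$ as $\tau\to\infty$ such that
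\begin{equation}\label{eq:estimate}
\int_\T|u|^2\,d|\mu|\leq\omega(\tau)\|u\|_{k,\tau}^2
\end{equation}
for all $\tau\geq8$, $k\in K_\gamma$ and $u\in H^1(\T)$.
\end{theorem}

The symbol $(\xi+i\tau e)^2$ vanishes on a sphere of codimension two. A function whose frequencies lie within distance $r$ of this sphere is essentially constant along $e$ at scale $1/r$. On a cube of that size we may therefore project the measure along $e$, at the cost of one dimension, and apply the fractal restriction theorem of Du and Zhang~\cite{DuZh} in $\R^{n-1}$. The technique of controlling a measure potential by applying that theorem on spheres was used by Erdo\u{g}an, Goldberg and Green~\cite{EGG} for the resolvent at real energies, with compactly supported measures. The decomposition by distance to the sphere, and the use of the Stein--Tomas theorem in $\R^{n-1}$, follow Danilov's treatment of $L^{n/2}$ potentials~\cite{Da}.

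Section~\ref{sec:selfadjoint} constructs the operator and reduces the problem to complex quasimomenta. Frequencies away from the sphere are handled in Section~\ref{sec:far}. Those near it are handled in Section~\ref{sec:near}, which ends with the proofs of the results above. In Section~\ref{sec:example} we show that \eqref{eq:estimate} can fail for every $\gamma$ when $\alpha<n-1-\frac3{n-4}$, so a gain of order $1/n$ below the dimension of a hypersurface is the most this estimate can give. Implicit constants may depend on $n$, $\Lambda$, $\gamma$, $C_\nu$ and the exponents, but never on $k$, $\tau$, $r$ or $R$.

\section{Self-Adjointness and Floquet Decomposition}\label{sec:selfadjoint}

We begin with a form of Bernstein's inequality, which is needed in both $\R^n$ and $\R^{n-1}$.

\begin{lemma}\label{lem:Bernstein}
Let $\nu$ be a $\beta$-dimensional measure on $\R^d$, and let $R\geq1$ and $1\leq q<\infty$. If $F$ is a Schwartz function with $\hat F$ supported in $B(0,R)$, then
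\[
\int|F|^q\,d\nu\les R^{d-\beta}\int|F|^q\,dx.
\]
If $d=n$ and $\nu$ is periodic, the same bound holds, with both integrals over $\T$, for $F=e^{ik\cdot x}u$ whenever $k\in\R^n$ and $\hat u(b)=0$ for $|b+k|>R$.
\end{lemma}

\begin{proof}
Choose a Schwartz function $\psi$ with $\hat\psi=1$ on the unit ball, and let $\psi_R=R^d\psi(R\,\cdot\,)$. Then $F=F*\psi_R$, so $|F|^q\les|F|^q*|\psi_R|$. Every cube of side $1/R$ has measure $O(R^{-\beta})$. Summing over a tiling by such cubes gives
\[
\sup_y\int_{\R^d}|\psi_R(x-y)|\,d\nu(x)\les R^{d-\beta},
\]
and the first claim follows from Fubini's theorem. In the second case $|F|$ is periodic, and the same argument applies after unfolding the integral over $\T$.
\end{proof}

Given a term $\sigma\nu$ of an admissible potential, we always write $q=2p'$, so that $\frac1p+\frac2q=1$. The lower bound on $p$ in (a) and (b) is equivalent to
\begin{equation}\label{eq:qrange}
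2\leq q\leq\frac{2\alpha}{n-2},
\end{equation}
and it implies $p\geq\frac n2$. For any $\eps>0$ we can write $\sigma=\sigma_1+\sigma_2$ with $\sigma_1$ bounded and $\|\sigma_2\|_{L^p(\nu)}\leq\eps$. H\"older's inequality then gives
\begin{equation}\label{eq:split}
\int_\T|u|^2|\sigma|\,d\nu\leq\|\sigma_1\|_\infty\|u\|_{L^2(\nu)}^2+\eps\|u\|^2_{L^q(\nu)}.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $\nu$ be periodic and $\alpha$-dimensional with $\alpha>n-2$, and let $q$ satisfy~\eqref{eq:qrange}. For smooth periodic $u$ and all $k\in\R^n$,
\begin{equation}\label{eq:trace}
\|u\|_{L^q(\nu)}^2\les\|(D+k)u\|_2^2+\|u\|_2^2.
\end{equation}
If $\mu$ is admissible, then for every $\eps>0$ there is a constant $C_\eps$, independent of $k$, such that
\begin{equation}\label{eq:formbound}
\int_\T|u|^2\,d|\mu|\leq\eps\|(D+k)u\|_2^2+C_\eps\|u\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Adams's trace theorem~\cite{Ad} states that
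\[
\|g\|_{L^{2\alpha/(n-2)}(\lambda)}\les\|\nabla g\|_2,\qquad g\in C_c^\infty(\R^n),
\]
if $\alpha>n-2$ and the measure $\lambda$ satisfies~\eqref{eq:dimension} for all $r>0$. Let $\lambda$ be the restriction of $\nu$ to a fundamental cell, and let $g=\chi e^{ik\cdot x}u$, where $\chi\in C_c^\infty$ equals one near that cell. This proves~\eqref{eq:trace} for the largest $q$. The other values follow because $\nu(\T)<\infty$.

Next fix $t$ with $\frac{n-\alpha}2<t<1$. Decomposing dyadically in $|b+k|$ and using Lemma~\ref{lem:Bernstein}, we find
\[
\|u\|_{L^2(\nu)}^2\les\sum_b(1+|b+k|^2)^t|\hat u(b)|^2\leq\delta\|(D+k)u\|_2^2+C_\delta\|u\|_2^2
\]
for any $\delta>0$. Insert this bound and~\eqref{eq:trace} into~\eqref{eq:split}, choosing $\delta$ after $\eps$, to obtain~\eqref{eq:formbound}.
\end{proof}

In particular every $u\in H^1(\T)$ has a trace in $L^2(|\mu|)$. For $k\in\C^n$ and $u,v\in H^1(\T)$, define
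\[
a_k[u,v]=\int_\T(D+k-A)u\cdot\overline{(D+\bar k-A)v}\,dx,\qquad
h_k[u,v]=a_k[u,v]+\int_\T u\bar v\,d\mu.
\]
Since $A$ is bounded, \eqref{eq:formbound} shows that $h_k$ is closed and sectorial. It defines an operator $H(k)$ with compact resolvent, which is self-adjoint when $k$ is real.

\begin{prop}\label{prop:selfadj}
If $\mu$ is admissible, the form $\|(D-A)u\|_2^2+\int_{\R^n}|u|^2\,d\mu$ on $H^1(\R^n)$ is closed and bounded below. The corresponding self-adjoint operator $H$ is unitarily equivalent to $\int_B^\oplus H(k)\,dk$, where $B$ is a fundamental cell of $\Lambda^*$.
\end{prop}

\begin{proof}
For $u\in C_c^\infty(\R^n)$, let
\[
u_k(x)=|B|^{-1/2}\sum_{y\in\Lambda}e^{-ik\cdot(x+y)}u(x+y).
\]
Then $(Du)_k=(D+k)u_k$, and $\int_B|u_k(x)|^2\,dk=\sum_y|u(x+y)|^2$ at every point $x$. The last identity can be integrated against any locally finite periodic measure. Integrating~\eqref{eq:formbound} over $B$ therefore shows that $\mu$ has relative form bound zero on $\R^n$, which proves the first claim.

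The map $u\mapsto(u_k)$ extends to a unitary operator from $L^2(\R^n)$ to $L^2(B;L^2(\T))$ that takes $H^1(\R^n)$ onto $L^2(B;H^1(\T))$. The form of $H$ agrees with $\int_Bh_k[u_k,u_k]\,dk$ on $C_c^\infty$, hence on $H^1(\R^n)$ by density.
\end{proof}

The following criterion is due to Thomas~\cite{Th}. We recall the short proof.

\begin{prop}\label{prop:Thomas}
Fix $\gamma\in\Lambda\setminus\{0\}$. Suppose that for each $\lambda\in\R$ and each $k\in\R^n$ with $k\cdot\gamma=\pi$, there is a $\tau>0$ for which $\lambda$ is not an eigenvalue of $H(k+i\tau e)$. Then the spectrum of $H$ is purely absolutely continuous.
\end{prop}

\begin{proof}
Fix such a $k$. The operators $H(k+ze)$, $z\in\C$, form a self-adjoint holomorphic family of type (B) with compact resolvent. By~\cite[VII.3.5 and VII.4]{Kato}, their eigenvalues for real $z$ can be listed as real-analytic functions $E_j(z)$. If some $E_j$ were identically $\lambda$, then $\lambda$ would be an eigenvalue for every $z\in\C$ by~\cite[Theorem VII.1.10]{Kato}, contrary to the hypothesis. Hence the preimage of a null set under each $E_j$ is null.

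Let $Z\subset\R$ be a Borel null set. The ordered eigenvalues of $H(k)$ are continuous in $k\in\R^n$, so the set of $k$ for which $H(k)$ has an eigenvalue in $Z$ is Borel. We have shown that it meets each line parallel to $e$ in a null set. It is therefore null by Fubini's theorem, and Proposition~\ref{prop:selfadj} gives $\mathbf 1_Z(H)=0$.
\end{proof}

\section{Estimates away from the characteristic sphere}\label{sec:far}

In this section and the next, $\tau\geq8$ and $k\in K_\gamma$. Choose orthonormal coordinates $\xi=(\xi_1,\xi')$ with $\xi_1=\xi\cdot e$, and define
\[
S_\tau=\{\xi:\xi_1=0,\ |\xi'|=\tau\},\qquad d(\xi)=\dist(\xi,S_\tau).
\]
The factorization
\[
(\xi+i\tau e)^2=\big(\xi_1+i(\tau-|\xi'|)\big)\big(\xi_1+i(\tau+|\xi'|)\big)
\]
shows that
\begin{equation}\label{eq:symbol}
d(\xi)\max(\tau,d(\xi))\leq|(\xi+i\tau e)^2|\leq d(\xi)(2\tau+d(\xi)).
\end{equation}
If $\xi\in\Lambda^*+k$, then $\xi\cdot\gamma$ is an odd multiple of $\pi$, so $d(\xi)\geq\pi/|\gamma|$.

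For a trigonometric polynomial $u$, write $u=\sum_ru_r$ with $r=1,2,4,\ldots$. Here $u_1$ contains the frequencies $b$ with $d(b+k)\leq1$, and $u_r$ contains those with $r/2<d(b+k)\leq r$ when $r\geq2$. Then
\begin{equation}\label{eq:dyadic}
\sum_r r\max(r,\tau)\|u_r\|_2^2\les\|u\|_{k,\tau}^2.
\end{equation}
In particular,
\begin{equation}\label{eq:L2}
\|u\|_2^2\les\tau^{-1}\|u\|_{k,\tau}^2.
\end{equation}

\begin{lemma}\label{lem:far}
Let $\nu$ and $q$ be as in Lemma~\ref{lem:trace}, and let $w=\sum_{r>\tau/8}u_r$. Then
\[
\|w\|_{L^q(\nu)}^2\les\|u\|_{k,\tau}^2\qquad\text{and}\qquad
\|w\|_{L^2(\nu)}^2\les\tau^{n-2-\alpha}\|u\|_{k,\tau}^2.
\]
\end{lemma}

\begin{proof}
When $r>\tau/8$, the frequencies of $u_r$ satisfy $|b+k|\leq\tau+r\leq9r$. The first bound follows from~\eqref{eq:trace} and~\eqref{eq:dyadic}. For the second, Lemma~\ref{lem:Bernstein} and~\eqref{eq:dyadic} give
\[
\|u_r\|_{L^2(\nu)}\les r^{(n-2-\alpha)/2}\|u\|_{k,\tau}.
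\]
The exponent is negative, so we may sum over $r>\tau/8$.
\end{proof}

\section{Estimates near the characteristic sphere}\label{sec:near}

For $r=1$, Bernstein's inequality yields only $\|u_1\|_{L^2(\nu)}^2\les\tau^{n-1-\alpha}\|u\|_{k,\tau}^2$. This does not decay for a hypersurface, and it grows when $\alpha<n-1$. The improvement comes from curvature.

Put $m=n-1$, and let $Eg(y)=\int_{S^{m-1}}e^{iy\cdot\theta}g(\theta)\,d\theta$ for $y\in\R^m$. We need two restriction theorems. The first is the Stein--Tomas inequality~\cite[Chapter IX]{St},
\begin{equation}\label{eq:ST}
\|Eg\|_{L^{q_0}(\R^m)}\les\|g\|_{L^2(S^{m-1})},\qquad q_0=\frac{2(m+1)}{m-1}=\frac{2n}{n-2}.
\end{equation}
The second is due to Du and Zhang. If $0<\beta\leq m$ and $\lambda$ is a $\beta$-dimensional measure supported in $[0,1]^m$, then for all $\eps>0$ and $\rho\geq1$,
\begin{equation}\label{eq:DZ}
\int|Eg(\rho y)|^2\,d\lambda(y)\leq C\rho^{-\beta\frac{m-1}m+\eps}\|g\|_{L^2(S^{m-1})}^2.
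\end{equation}
This is~\cite[Theorem~2.3]{DuZh} after rescaling. It is stated there for the paraboloid and applied to the sphere in~\cite[Theorem~2.8]{DuZh}; for the spherical version see also~\cite[Remark~2.5]{DGOWWZ} and~\cite[Section~4]{EGG}. The constant $C$ depends on $\lambda$ only through $C_\lambda$. Indeed, if measures $\lambda_j$ with $C_{\lambda_j}\leq1$ had best constants exceeding $j^3$, then \eqref{eq:DZ} would fail for $\sum j^{-2}\lambda_j$.

\begin{lemma}\label{lem:local}
Let $\nu$ be an $\alpha$-dimensional measure supported in $Q=[0,1]^n$, with $n-2<\alpha\leq n$. Let $\frac n2\leq p\leq\infty$, $q=2p'$ and $R\geq8$. If $f$ is a Schwartz function whose Fourier transform is supported within distance $2$ of $S_R$, then for every $\eps>0$,
\[
\|f\|_{L^q(\nu)}^2\les R^{\kappa(\alpha,p)+\eps}\|f\|_{L^2(\R^n)}^2.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the push-forward of $\nu$ under $x\mapsto x'$. A cylinder $[0,1]\times B(y,\rho)$ with $\rho\leq1$ is covered by $O(1/\rho)$ balls of radius $\rho$. Thus $\lambda$ is $(\alpha-1)$-dimensional, with $C_\lambda\les C_\nu$.

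Let $F_t(x')$ denote the Fourier transform of $f$ in the variable $x_1$. It vanishes for $|t|>2$, so $|f(x)|\leq\int_{-2}^2|F_t(x')|\,dt$. By Minkowski's inequality and Cauchy--Schwarz,
\[
\|f\|_{L^q(\nu)}^2\leq4\int_{-2}^2\|F_t\|_{L^q(\lambda)}^2\,dt.
\]
In view of Plancherel's theorem, it suffices to prove
\begin{equation}\label{eq:annulus}
\|F\|_{L^q(\lambda)}^2\les R^{\kappa(\alpha,p)+\eps}\|F\|_{L^2(\R^m)}^2
\end{equation}
for Schwartz functions $F$ on $\R^m$ with $\hat F$ supported where $R-2\leq|\xi'|\leq R+2$.

Setting $g_\rho(\theta)=\hat F(\rho\theta)$, we have
\[
F(y)=(2\pi)^{-m}\int_{R-2}^{R+2}Eg_\rho(\rho y)\,\rho^{m-1}\,d\rho,\qquad
\|F\|_2^2\sim R^{m-1}\int_{R-2}^{R+2}\|g_\rho\|_2^2\,d\rho.
\]
Consequently, a bound $\|Eg(\rho\,\cdot\,)\|_Y^2\les\rho^{-a}\|g\|_2^2$ in a Lebesgue space $Y$ implies $\|F\|_Y^2\les R^{m-1-a}\|F\|_2^2$. We use this observation twice.

First, \eqref{eq:DZ} with $\beta=\alpha-1$ gives~\eqref{eq:annulus} for $p=\infty$ and $q=2$, because
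\[
m-1-(\alpha-1)\frac{m-1}m=\frac{(n-2)(n-\alpha)}{n-1}=\kappa(\alpha,\infty).
\]
Second, \eqref{eq:ST} gives
\[
\|F\|_{L^{q_0}(\R^m)}^2\les R^{m-1-2m/q_0}\|F\|_2^2=R^{(n-2)/n}\|F\|_2^2.
\]
By Lemma~\ref{lem:Bernstein}, replacing Lebesgue measure with $\lambda$ on the left costs a factor $R^{2(n-\alpha)/q_0}$. The resulting exponent is
\[
\frac{(n-2)(n-\alpha+1)}n=\kappa\Big(\alpha,\frac n2\Big),
\]
which proves~\eqref{eq:annulus} for $p=\frac n2$ and $q=q_0$. Both $1/q$ and $\kappa(\alpha,p)$ are affine in $1/p$, so H\"older's inequality supplies the intermediate cases.
\end{proof}

We now pass to the torus. The point is to localize at scale $1/r$ before projecting the measure.

\begin{prop}\label{prop:near}
Let $\nu$ be periodic and $\alpha$-dimensional, with $\alpha$, $p$ and $q$ as in Lemma~\ref{lem:local}. For $1\leq r\leq\tau/8$ and every $\eps>0$,
\begin{equation}\label{eq:near}
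\|u_r\|_{L^q(\nu)}^2\les r^{n-2-\frac{2\alpha}q}\Big(\frac r\tau\Big)^{1-\kappa(\alpha,p)-\eps}\|u\|_{k,\tau}^2.
\end{equation}
\end{prop}

\begin{proof}
Let $R=\tau/r$ and $U=e^{ik\cdot x}u_r$, so that $|U|=|u_r|$ is periodic. Fix a Schwartz function $\varphi$ with $|\varphi|\geq1$ on $Q$ and $\hat\varphi$ supported in the unit ball. Cover a fundamental cell by those cubes $x_j+r^{-1}Q$, $x_j\in r^{-1}\Z^n$, which meet it, and define
\[
f_j(y)=\varphi(y)U(x_j+y/r),\qquad\nu_j(X)=r^\alpha\nu\big(x_j+r^{-1}(X\cap Q)\big).
\]
Each $\nu_j$ satisfies~\eqref{eq:dimension} with the constant $C_\nu$, and each $\hat f_j$ is supported within distance $2$ of $S_R$. Using Lemma~\ref{lem:local} and $q\geq2$,
\[
\|u_r\|_{L^q(\nu)}^2\leq\Big(r^{-\alpha}\sum_j\|f_j\|_{L^q(\nu_j)}^q\Big)^{2/q}
\les r^{-2\alpha/q}R^{\kappa(\alpha,p)+\eps}\sum_j\|f_j\|_2^2.
\]
The points $x_j$ are $r^{-1}$-separated and lie in a fixed bounded set. Hence
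\[
\sum_j|\varphi(r(x-x_j))|^2\les(1+|x|)^{-n-1}
\]
uniformly in $r\geq1$, and it follows that
\[
\sum_j\|f_j\|_2^2\les r^n\int_{\R^n}\frac{|U(x)|^2}{(1+|x|)^{n+1}}\,dx\les r^n\|u_r\|_2^2.
\]
Finally, $\|u_r\|_2^2\les(r\tau)^{-1}\|u\|_{k,\tau}^2$ by~\eqref{eq:dyadic}, which gives~\eqref{eq:near}.
\end{proof}

For terms of type (b) we use the restriction estimate of Burq, G\'erard and Tzvetkov. If $\nu$ is surface measure on a compact smooth hypersurface of $\T$ and $s>\frac{2n}{n-1}$, then
\begin{equation}\label{eq:BGT}
\|v\|_{L^s(\nu)}^2\les(1+\rho)^{n-1-\frac{2(n-1)}s}\|v\|_2^2
\end{equation}
whenever $\hat v$ is supported in $\rho\leq|b|\leq\rho+1$. This is~\cite[Theorem~3]{BGT}. It is stated for eigenfunctions, but the proof bounds the smoothed spectral projector and so gives~\eqref{eq:BGT}.

\begin{lemma}\label{lem:smooth}
Let $\nu$ be as in {\rm(b)} and let $q=\frac{2(n-1)}{n-2}$. There exists $\eta>0$ such that for $1\leq r\leq\tau/8$,
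\[
\|u_r\|_{L^q(\nu)}^2\les(r/\tau)^\eta\|u\|_{k,\tau}^2.
\]
\end{lemma}

\begin{proof}
Replacing $k$ by $k-b_0$ and $u$ by $e^{ib_0\cdot x}u$, with $b_0\in\Lambda^*$, changes neither side. We may therefore assume $|k|\les1$. The frequencies of $u_r$ then satisfy $|b|=\tau+O(r)$.

Since $n(n-2)<(n-1)^2$, we can choose $s$ with $\frac{2n}{n-1}<s<q$. Apply~\eqref{eq:BGT} to $O(r)$ annuli of unit width and use Cauchy--Schwarz to obtain
\[
\|u_r\|_{L^s(\nu)}^2\les r\tau^{n-1-\frac{2(n-1)}s}\|u_r\|_2^2.
\]
There are $O(r^2\tau^{n-2})$ points of $\Lambda^*+k$ within distance $r$ of $S_\tau$, so we also have
\[
\|u_r\|_\infty^2\les r\tau^{n-1}(r/\tau)\|u_r\|_2^2.
\]
H\"older's inequality now gives $\|u_r\|_{L^q(\nu)}^2\les r\tau(r/\tau)^{1-s/q}\|u_r\|_2^2$. The claim follows from~\eqref{eq:dyadic}, with $\eta=1-s/q$.
\end{proof}

All frequencies have now been estimated, and we can complete the proofs.

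\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
By density we may assume that $u$ is a trigonometric polynomial. It is enough to treat a single term $\sigma\nu$. We first claim that
\begin{equation}\label{eq:Lq}
\|u\|_{L^q(\nu)}\les\|u\|_{k,\tau}.
\end{equation}
For $r\leq\tau/8$ we have $\|u_r\|^2_{L^q(\nu)}\les(r/\tau)^\eta\|u\|^2_{k,\tau}$ with some $\eta>0$. In case (b) this is Lemma~\ref{lem:smooth}. In case (a) it follows from~\eqref{eq:near}, since $\kappa(\alpha,p)<1$ and $n-2-\frac{2\alpha}q\leq0$ by~\eqref{eq:qrange}. Summing over dyadic $r$ and adding the first bound of Lemma~\ref{lem:far} proves~\eqref{eq:Lq}.

In both cases $\kappa(\alpha,\infty)<1$, because $\kappa(\alpha,\infty)\leq\kappa(\alpha,p)$ in case (a) and $\kappa(n-1,\infty)=\frac{n-2}{n-1}$ in case (b). Choose
\[
0<\delta<\min\big(1-\kappa(\alpha,\infty),\ \alpha-n+2\big).
\]
Then \eqref{eq:near} with $q=2$ gives, for $r\leq\tau/8$,
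\[
\|u_r\|^2_{L^2(\nu)}\les r^{-\delta}(r/\tau)^\delta\|u\|_{k,\tau}^2=\tau^{-\delta}\|u\|_{k,\tau}^2.
\]
There are $O(\log\tau)$ such values of $r$. Together with the second bound of Lemma~\ref{lem:far}, this shows that
\begin{equation}\label{eq:decay}
\|u\|^2_{L^2(\nu)}\les\tau^{-\delta}(\log\tau)^2\|u\|^2_{k,\tau}.
\end{equation}
Substituting~\eqref{eq:Lq} and~\eqref{eq:decay} into~\eqref{eq:split}, we obtain
\[
\int_\T|u|^2|\sigma|\,d\nu\les\big(\|\sigma_1\|_\infty\tau^{-\delta}(\log\tau)^2+\eps\big)\|u\|^2_{k,\tau},
\]
with a constant independent of $\eps$. Let $\tau\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Conjugating $H$ by $e^{iA_0\cdot x}$, where $A_0$ is the mean of $A$, we may assume that $A$ has mean zero. Danilov~\cite[Theorem~1.3 and Remark~3]{Da} proved that under our hypotheses on $A$ there exist $\gamma\in\Lambda\setminus\{0\}$ and $c,\tau_0>0$ such that
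\begin{equation}\label{eq:Danilov}
\sup_{\|v\|_{k,\tau}\leq1}\big|a_{k+i\tau e}[u,v]\big|\geq c\|u\|_{k,\tau}
\end{equation}
for all $\tau\geq\tau_0$, all $k\in\R^n$ with $k\cdot\gamma=\pi$, and all $u\in H^1(\T)$. When $A=0$ this is elementary and holds for any $\gamma$ with $c=1$. One takes $\hat v(b)$ proportional to $\hat u(b)$ times the phase of $(b+k+i\tau e)^2$.

Suppose that $H(k+i\tau e)u=\lambda u$. For every $v\in H^1(\T)$, the bounds~\eqref{eq:L2} and~\eqref{eq:estimate} give
\[
\big|a_{k+i\tau e}[u,v]\big|=\Big|\lambda\int_\T u\bar v\,dx-\int_\T u\bar v\,d\mu\Big|
\leq\Big(\frac{C|\lambda|}\tau+\omega(\tau)\Big)\|u\|_{k,\tau}\|v\|_{k,\tau}.
\]
For large $\tau$ the factor in parentheses is less than $c$, and~\eqref{eq:Danilov} forces $u=0$. Proposition~\ref{prop:Thomas} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:Lipschitz}]
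For the theorem we may assume $\alpha\leq n$. Write $\mu=\sigma|\mu|$ with $|\sigma|=1$, and take $p=\infty$. The inequality $\kappa(\alpha,\infty)<1$ is the same as $\alpha>n-1-\frac1{n-2}$, and it implies $\alpha>n-2$. Thus $\mu$ is of type (a).

For the corollary, surface measure on $\Sigma$ is $(n-1)$-dimensional, and $\kappa(n-1,p)<1$ holds exactly when $p>\frac12(n-2)^2$. Thus $\sigma\delta_\Sigma$ is of type (a). Theorem~\ref{thm:general} applies in both cases.
\end{proof}

\section{Failure of the estimate at lower dimension}\label{sec:example}

The following example is a periodic variant of the lattice constructions used for spherical Fourier averages by Iosevich and Rudnev~\cite{IR} and by Luc\`a and Rogers~\cite{LR}. It concerns the estimate~\eqref{eq:estimate} only, and does not produce an eigenvalue.

\begin{prop}\label{prop:example}
Let $n\geq8$, $\Lambda=\Z^n$ and $n-2<\alpha<n-1-\frac3{n-4}$. There is a periodic $\alpha$-dimensional measure $\nu$ such that, for every $\gamma\in\Z^n\setminus\{0\}$,
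\[
\lim_{\tau\to\infty}\ \inf_{k\in K_\gamma}\ \sup_{u\neq0}\frac{\|u\|_{L^2(\nu)}}{\|u\|_{k,\tau}}=\infty.
\]
\end{prop}

\begin{proof}
It suffices to construct a measure for each fixed $\gamma$, and then add these measures with small positive weights. Put $m=n-1$ and $s=n-\alpha$, so that the hypothesis reads $\frac m{m-3}<s<2$. Let $L=\Z^n\cap\gamma^\perp$, a lattice of rank $m$, and let
\[
L'=\{y\in\gamma^\perp:y\cdot L\subset\Z\}.
\]
The orthogonal projection $x\mapsto x'$ onto $\gamma^\perp$ maps $\Z^n$ into $L'$.

For $j\geq1$, put $M=2^j$ and $N=\lceil M^{(m-s)/s}\rceil$, so that $(NM)^s\sim M^m$. Define a periodic union of tubes, and a measure on it, by
\[
X_j=\Big\{x:\dist(x',N^{-1}L')\leq\frac1{10NM}\Big\},\qquad d\nu_j=M^m\mathbf 1_{X_j}\,dx.
\]
Then $\nu_j(\T)\sim1$, and for $\rho\leq1$,
\[
\nu_j(B(x,\rho))\les
\begin{cases}
M^m\rho^n,&\rho\leq(NM)^{-1},\\
\rho N^{-m},&(NM)^{-1}\leq\rho\leq N^{-1},\\
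\rho^n,&N^{-1}\leq\rho.
\end{cases}
\]
Each of these is $O(\rho^\alpha)$ in its range, because $M^m\les(NM)^s$. Hence $\nu=\sum j^{-2}\nu_j$ is $\alpha$-dimensional.

Fix $v\in L\setminus\{0\}$. Given a large $\tau$, choose the largest $j$ with $4\pi NM\leq\tau$, so that $\tau\sim M^{m/s}$. The lattice $L\cap v^\perp$ has $\gtrsim M^{m-1}$ points $a$ with $|a|\leq M$, and $|a|^2$ takes at most $M^2+1$ values on them. Some set $P$ of $\gtrsim M^{m-3}$ of these points therefore has a common length. Since $v$ is orthogonal to $P$, we can choose one integer $t$ such that $2\pi|Na+tv|=\tau+O(1)$ for all $a\in P$. Let
\[
u(x)=(\#P)^{-1/2}\sum_{a\in P}e^{2\pi i(Na+tv)\cdot x}.
\]
As in Lemma~\ref{lem:smooth}, we may assume $|k|\les1$. The frequencies $b$ of $u$ then satisfy $d(b+k)\les1$, so $\|u\|_{k,\tau}^2\les\tau$ by~\eqref{eq:symbol}. On $X_j$ each number $Na\cdot x$ lies within $\frac1{10}$ of an integer, so $|u|^2\gtrsim\#P$ there. It follows that
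\[
\frac{\|u\|^2_{L^2(\nu)}}{\|u\|^2_{k,\tau}}\gtrsim j^{-2}M^{m-3-m/s},
\]
which tends to infinity with $\tau$.
\end{proof}

\end{document}
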